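\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\round}{round}

\begin{document}

{\centering\LARGE A proof of Brownian motion generation via an autonomous fractional deterministic model\par}
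\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fractional Langevin equations in which a switching law replaces the noise have been reported, on numerical evidence, to generate Brownian motion. We give a three-dimensional autonomous model of this kind for which the statement can be proved. The velocity and the fluctuating acceleration obey Caputo equations of any order $\alpha\in(1/2,1)$, with full memory, and the only nonlinearity is a step function. The position obeys an equation of order $\nu\in(1/2,3/2)$. For every absolutely continuous distribution of initial conditions near rest, the rescaled position converges to Riemann--Liouville fractional Brownian motion with Hurst exponent $\nu-1/2$. This is ordinary Brownian motion when $\nu=1$. We obtain the mean square displacement, the exponent of detrended fluctuation analysis, and an asymptotic formula for the diffusion coefficient. When all three orders equal $\alpha$ the motion is subdiffusive. Four further variables give a system of the single order $\alpha$ whose limit is ordinary Brownian motion.

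\medskip\noindent
\textbf{Deterministic Brownian motion; Caputo derivative; switching surfaces; invariance principle; DFA.}
\end{abstract}

\section{Introduction}

Einstein explained Brownian motion by molecular collisions, and Langevin summarized their effect in a random force. A natural later question was whether this force can be produced by a few deterministic variables. Beck and Roepstorff \cite{Beck} and Tref\'an, Grigolini and West \cite{Trefan} used the iterates of a chaotic map.

Huerta-Cuellar {\it et al.} \cite{Huerta} removed the external map. They made the force a third state variable, governed by a piecewise linear jerk equation. Gilardi-Vel\'azquez and Campos-Cant\'on \cite{GC} introduced fractional derivatives into that model. At order $0.95$ they observed a linear mean square displacement, nearly Gaussian histograms, and an exponent close to $1.5$ in the detrended fluctuation analysis (DFA) of Peng {\it et al.} \cite{Peng}. An electronic generator was later built \cite{Ech}. In these works the Brownian character is inferred from finite time series.

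Convergence to Brownian motion has been proved for many systems of integer order. Examples are the periodic Lorentz gas \cite{BS}, a particle kicked by a chaotic map \cite{MT}, and slow variables driven by a hyperbolic flow \cite{MS}. Equations with memory are less well understood. For an autonomous delay equation, Lei and Mackey \cite{LM} gave numerical evidence and conjectures. A Caputo system does not in general define a flow on its state space \cite{CT}, and it forgets its past only at a polynomial rate, so the theorems for maps and flows do not apply to it. We know of no earlier proof of a Brownian limit for an autonomous Caputo system.

In this paper such a proof is given for every order $\alpha\in(1/2,1)$. The model is a modification of that of Ref.~\cite{GC}, with the same dimension and the same step function. It has no clock or external driver, and its memory is not truncated. We prove convergence of the whole path and of all moments. The model also produces anomalous diffusion with any Hurst exponent in $(0,1)$, a direction proposed at the end of Ref.~\cite{GC}.

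The proof draws on several known ideas. The square-root expansion at a grazing contact is due to Nordmark \cite{Nord}. Densities are controlled by the inequality of Lasota and Yorke \cite{LY} and are grouped in families as in Ref.~\cite{CD}. The comparison of two pasts is modelled on the telescoping argument of Keller and Liverani \cite{KL} and on the one-sided Dobrushin condition \cite{FM}. The dyadic variance estimate follows the approach of Refs.~\cite{MW,PU}, and fractional summation as a source of fractional Brownian motion goes back to Davydov \cite{Dav}. The new steps are the reduction of a Caputo system to an expanding map that depends on its whole past, and the loss of memory estimate for that map.

Section 2 collects the facts needed from fractional calculus. Section 3 presents the model and states its properties. Section 4 contains the proofs, and Section 5 discusses their scope.

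\section{Basic concepts in fractional calculus}

The fractional integral of order $\nu>0$ is
\[
I^\nu f(t)=\frac1{\Gamma(\nu)}\int_0^t(t-t')^{\nu-1}f(t')\,dt'.
\]
For $0<\alpha<1$, a solution of the Caputo equation $D^\alpha X=f$ is a continuous function satisfying $X=X(0)+I^\alpha f$. This definition allows discontinuous right-hand sides. A direct estimate of the kernel gives
\begin{equation}\label{holder}
|I^{1-\alpha}f(t)-I^{1-\alpha}f(t')|\le C\|f\|_\infty|t-t'|^{1-\alpha}.
\end{equation}

Let $E_\alpha$ and $E_{\alpha,\alpha}$ be the Mittag-Leffler functions, and put $e_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(\lambda t^\alpha)$. For locally bounded $f$, the unique solution of $D^\alpha W=\lambda W+f$ is \cite{Diethelm}
\begin{equation}\label{voc}
W(t)=W(0)E_\alpha(\lambda t^\alpha)+\int_0^te_\lambda(t-t')f(t')\,dt'.
\end{equation}

\subsection{Linear equations near the stability boundary}

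The stability boundary is $|\arg\lambda|=\alpha\pi/2$. We work on it or just inside the unstable region, and write
\[
\mu=\eps+i,\qquad\lambda=\mu^\alpha,\qquad 0\le\eps\le1.
\]
The Laplace transforms of the two functions in \eqref{voc} have one pole, at $\mu$, and a cut along the negative axis. Inversion along the cut gives the standard formulas (see Ref.~\cite{GM})
\begin{align}
E_\alpha(\lambda t^\alpha)&=\frac{e^{\mu t}}\alpha-\frac{\lambda\sin\alpha\pi}\pi\int_0^\infty\frac{e^{-\varrho t}\varrho^{\alpha-1}}{Q(\varrho)}\,d\varrho,\label{ML1}\\
e_\lambda(t)&=\frac{\mu^{1-\alpha}e^{\mu t}}\alpha+\frac{\sin\alpha\pi}\pi\int_0^\infty\frac{e^{-\varrho t}\varrho^{\alpha}}{Q(\varrho)}\,d\varrho,\label{ML2}
\end{align}
where $Q(\varrho)=\varrho^{2\alpha}-2\lambda\varrho^\alpha\cos\alpha\pi+\lambda^2$. Uniformly in $\eps$, $|Q|$ is comparable to $1+\varrho^{2\alpha}$. Hence both integrals are holomorphic for $\re t>0$. The first is $O((1+\re t)^{-\alpha})$. The second is $O((\re t)^{-1-\alpha})$, has derivative $O((\re t)^{-2-\alpha})$, and is integrable on $(0,\infty)$. The same bounds hold if the factors multiplying $e^{-\varrho t}$ are replaced by their real or imaginary parts.

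For $\lambda=-1$ there is no pole, and $e_{-1}$ is a probability density with $e_{-1}(t)=O(t^{-1-\alpha})$.

\section{Deterministic model to generate Brownian motion}

The model of Ref.~\cite{GC} has a position $x$, a velocity $v$ and a fluctuating acceleration $z$. Its equation for $z$ contains a term linear in $x$ and a step function of $x$. We consider a free particle, so that the force does not depend on $x$, and we place the switching planes in the variables $v,z$. We also allow the position its own order:
\begin{equation}\label{model}
\begin{aligned}
D^\nu x&=v,\\
D^\alpha v&=-\gamma v+z,\\
D^\alpha z&=-a_2v-a_3z+\kappa\round(y/2),\qquad y=z-(c+\gamma)v.
\end{aligned}
\end{equation}
Here $\round$ is the nearest integer, with halves rounded away from zero, and $\gamma\ge0$ is the friction coefficient. We take $x(0)=0$, and also $\dot x(0)=0$ if $\nu>1$, so that $x=I^\nu v$. The choice $\nu=1$ is the usual relation $\dot x=v$. The choice $\nu=\alpha$ gives a commensurate system, as in Ref.~\cite{GC}.

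The coefficients are parametrized by the eigenvalues $\lambda,\bar\lambda$ of the linear part in $(v,z)$:
\[
a_3=-\gamma-2\re\lambda,\qquad a_2=|\lambda|^2-\gamma a_3,\qquad\lambda=(\eps+i)^\alpha.
\]
Define a complex coordinate $W$ by $v=\re\frac W{\lambda-c}$ and $z=\re\frac{(\lambda+\gamma)W}{\lambda-c}$. Then the last two equations of \eqref{model} become
\begin{equation}\label{W}
D^\alpha W=\lambda W+\kappa\beta\,b,\qquad b=\round(y/2),\qquad y=\re W,\qquad\beta=\frac{\lambda-c}{i\im\lambda}.
\end{equation}
Initial conditions $(v(0),z(0))$ are taken in the ellipse $\mathcal U=\{|W(0)|<\alpha\eps\}$. For a standard Brownian motion $B$, let
\[
B_\nu(t)=\frac1{\Gamma(\nu)}\int_0^t(t-t')^{\nu-1}\,dB(t').
\]
This is the Riemann--Liouville fractional Brownian motion with Hurst exponent $\nu-1/2$, and $B_1=B$.

\begin{theorem}\label{main}
Let $1/2<\alpha<1$ and $\gamma\ge0$. Let $c>c_0(\alpha)$, $0<\kappa<\kappa_0(\alpha,c)$ and $0<\eps<\eps_0(\alpha,c,\kappa)$, for suitable positive thresholds $c_0,\kappa_0,\eps_0$. There is $\sigma>0$ such that the following hold for every $\nu\in(1/2,3/2)$.
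\begin{enumerate}
\item[(a)] For almost every initial condition in $\mathcal U$, system \eqref{model} has a unique solution. It exists for all times, and $v$ and $z$ are bounded.
\item[(b)] If the initial condition has any probability density on $\mathcal U$, then
\[
\big(T^{1/2-\nu}x(Tt)\big)_{0\le t\le1}\Longrightarrow\sigma B_\nu\quad\text{in law in }C[0,1],\qquad T\to\infty.
\]
\item[(c)] If the density is bounded, all moments of $T^{1/2-\nu}x(Tt)$ converge. In particular,
\[
\E\,x(T)^2\sim\frac{\sigma^2}{(2\nu-1)\Gamma(\nu)^2}\,T^{2\nu-1}.
\]
\item[(d)] As $\eps\to0$, we have $\sigma^2\sim\eps\kappa^2\tau_*^2/\log(1/|Z_*|)$, with $\tau_*$ and $Z_*$ given by Lemma~\ref{ref}.
\end{enumerate}
\end{theorem}

The initial condition is the only random object, and $\eps$ stays fixed as $T\to\infty$.

To apply DFA, take the samples $x(1),\dots,x(Mn)$, subtract their mean and form the partial sums. Remove the least squares line in each of $M$ boxes of length $n$, and let $\mathrm{DFA}(n)$ be the root mean square of the result.

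\begin{corollary}\label{dfa}
In case (b), for fixed $M$, the ratio $\mathrm{DFA}(n)/n^{\nu+1/2}$ converges in law to an almost surely positive random variable. Thus $\log\mathrm{DFA}(n)/\log n\to\nu+1/2$ in probability.
\end{corollary}

For $\nu=1$ we obtain the three signatures examined in Ref.~\cite{GC}: a linear mean square displacement, a Gaussian displacement, and the DFA exponent $3/2$. For $\nu=\alpha$ the mean square displacement grows like $T^{2\alpha-1}$. Ordinary Brownian motion is nevertheless possible with equal orders.

\begin{corollary}\label{comm}
Replace the first equation of \eqref{model} by
\[
D^\alpha U=i^\alpha U,\qquad D^\alpha X=i^\alpha X+\alpha i^{\alpha-1}Uv,\qquad D^\alpha x=-x+\re(\overline UX),
\]
where $U,X$ are complex, $U(0)=\alpha$ and $X(0)=x(0)=0$. This autonomous system has seven real equations, all of order $\alpha$. Its position satisfies (b) and (c) with $\nu=1$.
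\end{corollary}

The mechanism is as follows. The orbit spirals slowly outwards until it barely crosses one of the planes $y=\pm1$. The step function then gives a pulse of nearly fixed length, which lowers the amplitude. The number of half-turns before the next pulse depends very sensitively on the depth of the crossing. Its parity decides the direction of the next pulse.

\section{Analytical results}

Throughout, $C$ and the constants in $O(\cdot)$ may depend on $\alpha,c,\kappa$, but not on $\eps$ unless this is stated.

\subsection{A single pulse}

By \eqref{voc}--\eqref{ML2}, the response of $y$ to the input $\kappa b$ has the kernel
\[
g(t)=\re(\beta e_\lambda(t))=\re(\chi e^{\mu t})+k(t),\qquad\chi=\beta\mu^{1-\alpha}/\alpha,
\]
where $k$ is holomorphic and $O((\re t)^{-1-\alpha})$ for $\re t>0$. The \emph{exponential part} of $W$ is
\[
\alpha^{-1}W(0)e^{\mu t}+\kappa\chi\int_0^te^{\mu(t-t')}b(t')\,dt'.
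\]
The \emph{memory} is $y$ minus the real part of this expression.

Put $G(t)=\int_0^tg$, with $G(t)=0$ for $t\le0$. Since $\re\beta=1$, the Mittag-Leffler series gives $g(t)=t^{\alpha-1}(1+O(t^\alpha))/\Gamma(\alpha)$ near zero, and it may be differentiated term by term. Fix $u_0\in(0,1/4)$ such that $g>0$ and $g'<0$ on $(0,2u_0]$ for all small $\eps$.

\begin{lemma}\label{ref}
Let $\eps=0$, let $c$ be large, and then let $\kappa$ be small. Then $\re\chi<0$, and the equation $\cos u+\kappa G(u)=1$ has a unique root $\tau_*$ in $(0,u_0]$. As $\kappa\to0$,
\begin{equation}\label{tau}
\tau_*\to0,\qquad\kappa g(\tau_*)/\sin\tau_*\to\alpha/2.
\end{equation}
The function $y_*(u)=\cos u+\kappa[G(u)-G(u-\tau_*)]$ satisfies $1<y_*<2$ on $(0,\tau_*)$ and $\sup_{u\ge u_0}|y_*|<1$. The number $Z_*=1+\kappa\chi\int_0^{\tau_*}e^{-iu}du$ satisfies $0<|Z_*|<1$.
\end{lemma}

\begin{proof}
Put $\varphi=\alpha\pi/2$, so that $\lambda=e^{i\varphi}$ and
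\[
g=\re e_\lambda-\frac{c-\cos\varphi}{\sin\varphi}\im e_\lambda,\qquad\im e_\lambda(t)=\alpha^{-1}\cos(t-\varphi)+k_2(t),
\]
where $k_2$ comes from the integral in \eqref{ML2}. Since $\alpha>1/2$, we have $\im Q=\sin2\varphi-2\varrho^\alpha\sin\varphi\cos\alpha\pi>0$. Thus $k_2$ is negative and $|k_2|$ is strictly decreasing. Also $\im e_\lambda(t)=O(t^{2\alpha-1})$ tends to zero as $t\to0$, so $|k_2(0+)|=\alpha^{-1}\cos\varphi$. Therefore
\[
(-1)^j\im e_\lambda(j\pi)\ge|k_2(0+)|-|k_2(\pi)|>0\qquad(j\ge1).
\]
The function $\re e_\lambda$ is bounded on $[\pi,\infty)$. Hence, for large $c$,
\begin{equation}\label{sign}
\sup_{j\ge1}(-1)^jg(j\pi)<0.
\end{equation}
Letting $j\to\infty$ gives $\re\chi<0$.

Near zero, $(1-\cos u)/G(u)$ increases from $0$, with logarithmic derivative $(2-\alpha+o(1))/u$. This gives the root, the limits \eqref{tau}, and the bounds on $(0,\tau_*)$.

For $u\ge u_0$ we have, uniformly, $y_*(u)=\cos u+\kappa\tau_*(g(u)+O(\tau_*))$, and $g,g'$ are bounded there. By \eqref{sign}, $|y_*|\le1-\kappa\tau_*/C$ in neighbourhoods of fixed size of the points $j\pi$. Elsewhere $|\cos u|$ is bounded away from $1$. So $\sup_{u\ge u_0}|y_*|<1$ for small $\kappa$. Finally, $|Z_*|=\limsup_{u\to\infty}|y_*(u)|$ and $Z_*=1+O(\kappa\tau_*)$.
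\end{proof}

Now let $\eps\ge0$ be small. Consider an oscillation that approaches the level $1$:
\[
Y(u)=e^{A+\eps u}\cos u+r(u).
\]
Here $r$ is a small element of the Banach space of bounded holomorphic functions on the unit disc. For real data and small $u$, the inequality $Y(u)\ge1$ is equivalent to
\[
A\ge\Psi(u):=\log(1-r(u))-\eps u-\log\cos u.
\]
The function $\Psi$ has a unique critical point $u^*$ near zero, with $\Psi''(u^*)$ close to $1$. Its critical value satisfies $A^*(r)=O(\eps^2+\|r\|)$. We write
\[
A=A^*(r)+p^2/2
\]
and define the following functions of $(p,r)$.
\begin{itemize}
\item The entry time $u^-$ solves $p=(u^*-u)\sqrt{2(\Psi(u)-A^*)/(u-u^*)^2}$. For real data and $p>0$, it is the first small $u$ with $Y(u)=1$.
\item The exit time $u^+$ is the root near $\tau_*$ of $Y(u)+\kappa G(u-u^-)=1$. The pulse length is $\tau=u^+-u^-$.
\item The new amplitude $Z$ and the numbers $\Lambda,\Theta$ are given by
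\begin{equation}\label{Z}
Z=e^A+\kappa\chi\int_{u^-}^{u^+}e^{-\mu u}du,\qquad\log Z=\Lambda+\mu\Theta.
\end{equation}
\end{itemize}
For real data $\Lambda$ and $\Theta$ are real. For complex data they are defined by \eqref{Z} together with the same equations with $\bar\chi,\bar\mu$ in place of $\chi,\mu$. The root $\tau_*$ is simple by \eqref{tau}. By the implicit function theorem, all these functions are holomorphic and bounded on a neighbourhood of $(0,0)$ independent of $\eps$, and they depend continuously on $\eps$. After shrinking the neighbourhood, $|u^\pm|<1$ and Cauchy's estimates bound their derivatives.

At $\eps=p=r=0$ we have $\Lambda=\log|Z_*|<0$ and $\partial_pu^-=-1$. Differentiating the exit equation and \eqref{Z} gives
\[
\partial_pu^+=\frac{\kappa g(\tau_*)}{\sin\tau_*-\kappa g(\tau_*)},\qquad
\partial_p\Lambda=\re\frac{\kappa\chi(1+e^{-i\tau_*}\partial_pu^+)}{Z_*}=\kappa\Big(\frac{2\re\chi}{2-\alpha}+o(1)\Big)
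\]
as $\kappa\to0$. We fix $\kappa$ so small that $\partial_p\Lambda<0$. From now on $\eps>0$ is as small as needed. Put
\[
N_*=-\frac{\Lambda(0,0)}{\pi\eps},\qquad P=\frac34\pi N_*,\qquad\delta=\frac{\sqrt{\pi\eps/2}}{|\partial_p\Lambda(0,0)|}.
\]
Then $P$ is comparable to $1/\eps$ and $\delta$ is comparable to $\sqrt\eps$. In particular, $\eps^\alpha\le C\delta$.

\subsection{The return map}

We follow one-parameter families of solutions. The parameter is the depth $\xi=p^2/(2\pi\eps)$ of the current crossing, and the memory is a function of $\xi$ and of future time.

Write $w=P+\re t$. For an integer $a\ge0$, let $\cH_a$ be the set of \emph{histories} $h=(s,R)$ defined as follows. The sign $s$ is $\pm1$. The function $R(t,\xi)$ is holomorphic for $\re t>-P/2$ and $|\xi|<4$, is real for real arguments, and satisfies
\begin{equation}\label{class}
|R|\le KP^{-1}w^{-\alpha},\qquad|\partial_\xi R|\le\Omega_a:=w^{-1-\alpha}+2^{-a}P^{-1}w^{-\alpha}.
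\end{equation}
The constant $K$ is large and independent of $\eps$. The last term of $\Omega_a$ allows for the memory of the initial value, which decays more slowly than that of a pulse. Note that $\cH_{a+1}\subset\cH_a$. By Cauchy's estimate,
\begin{equation}\label{dt}
|\partial_tR|\le CP^{-1}w^{-1-\alpha}\qquad(\re t\ge0).
\end{equation}

Let $\cN$ be the set of integers with $-0.1\le\delta(N-N_*)\le1.5$. It has $O(1/\delta)$ elements. For $h\in\cH_0$ and complex $|q|<2$, evaluate the pulse functions at
\[
p=\sqrt{2\pi\eps}\,q,\qquad r=sR(\cdot,q^2).
\]
For $N\in\cN$, and also for $N=\min\cN-1$, define
\begin{align*}
\Delta_N(q)&=\pi N-\Theta,\\
R_N(t,q)&=R(t+\Delta_N,q^2)+s\kappa\int_{u^-}^{u^+}k(t+\Delta_N-u)\,du,\\
F_N(q)&=N+\frac{\Lambda-A^*\big((-1)^NsR_N(\cdot,q)\big)}{\pi\eps}.
\end{align*}
These are the time, the memory and the depth at the $N$th half-turn after the pulse. We have $\re\Delta_N\ge P+1$ and $|\Delta_N|\le2P$.

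\begin{lemma}\label{branches}
Let $h\in\cH_a$. For $|\xi|<4$, the equation $F_N(q)=\xi$ has a unique root $q_N(\xi)$ in $|q|<1.8$. The root is holomorphic, and
\begin{equation}\label{qN}
q_N=\delta(N-N_*)+O(\delta),\qquad q_N'=-\delta+O(\delta^2),\qquad q_N''=O(\delta^3).
\end{equation}
The \emph{child} $hN=\big((-1)^Ns,\;R_N(t,q_N(\xi))\big)$ belongs to $\cH_{a+1}$. Moreover, $\ell_N:=F_N(q_{N-1}(0))=1+O(\delta)$.
\end{lemma}

\begin{proof}
The integral in $R_N$ is at most $C_0w^{-1-\alpha}$, with $C_0$ independent of $K$. Since $P<2w$,
\[
w^{-\alpha}-(w+P)^{-\alpha}\ge\alpha Pw^{-1-\alpha}/9.
\]
So $R_N$ satisfies the first bound in \eqref{class} if $K\ge9C_0/\alpha$. In particular, $r$ and the $A^*$ term in $F_N$ are $O(\eps^{1+\alpha})$. Taylor expansion of $\Lambda$ gives, for $|q|<2$,
\[
F_N(q)=N-N_*-q/\delta+O(1),\qquad F_N-F_{N-1}=1+O(\eps^\alpha).
\]
For $|q|\le1.9$, Cauchy's estimates give $F_N'=-1/\delta+O(1)$ and $F_N''=O(1)$. Rouch\'e's theorem gives the root, and \eqref{qN} and the value of $\ell_N$ follow.

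By \eqref{class} and \eqref{dt}, $|R_N(t,q)-R(t+\pi N,0)|\le C\Omega_a$. Hence
\begin{equation}\label{dq}
|\partial_qR_N|\le C\Omega_a\qquad(|q|\le1.9).
\end{equation}
The $\xi$-derivative of the child is therefore at most $C\delta\Omega_a\le\Omega_{a+1}$.
\end{proof}

The intervals
\[
J_N=\{q:F_{N-1}(q)<0\le F_N(q)\}=(q_{N-1}(0),q_N(0)],\qquad N\in\cN,
\]
are disjoint, cover $[0,\sqrt2]$, and have length $\delta+O(\delta^2)$. The map $F_N$ takes $J_N$ onto $[0,\ell_N)$. We define the return map on $\cH_0\times[0,2]$ and the return time by
\[
\cT(h,\xi)=\big(hN,F_N(\sqrt\xi)\big),\qquad\Delta(h,\xi)=\Delta_N(\sqrt\xi)\qquad\text{if }\sqrt\xi\in J_N.
\]
They are defined for all histories, whether or not these come from solutions.

Let $\xi>0$, and evaluate $A$ and $u^\pm$ at $q=\sqrt\xi$. Consider a solution known up to time $t_0+u^-$. We say that it is \emph{in the state $(h,\xi)$ at $t_0$} if the following holds for $u\ge u^-$. The initial value and the input before $t_0+u^-$ contribute $se^{A+\mu u}$ to the exponential part at time $t_0+u$, and $R(u,\xi)$ to the memory.

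\begin{lemma}\label{orbit}
Such a solution continues uniquely, with $b=s$ on $(t_0+u^-,t_0+u^+)$ and then $b=0$ until $|y|$ next reaches $1$. It is in the state $\cT(h,\xi)$ at $t_0+\Delta(h,\xi)$, provided the new depth is not zero.
\end{lemma}

\begin{proof}
With the stated input, $sy=Y(u)+\kappa[G(u-u^-)-G(u-u^+)]$. We check that this function produces that input.

Since $Y'(u^-)\ge0$ and $Y''\ge-2$, we have $Y\ge1-(u-u^-)^2$ during the pulse. Also $\kappa G(u)>u^2$ on a fixed interval $(0,u_1]$. So $sy>1$ for $0<u-u^-\le u_1$. On compact subsets of $(0,u_0]$, the function $Y+\kappa G(\cdot-u^-)$ converges in $C^1$ to $\cos+\kappa G$ as $\eps\to0$. The limit crosses $1$ only at $\tau_*$, and does so transversally. Hence $1<sy<3$ on $(u^-,u^+)$.

On $(u^+,u_0]$, the function $sy$ is positive and strictly decreasing, because $Y'<0$ and $g$ is positive and decreasing. On any fixed interval $[u_0,u_2]$ it converges uniformly to $y_*$, so $|y|<1$. On $[u_2,P]$, the exponential part has modulus at most $|Z_*|^{1/4}+o(1)$, and the memory is $O(u_2^{-1-\alpha}+\eps^{1+\alpha})$. So $|y|<1$ there if $u_2$ is fixed large enough.

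For $u\ge P$ the memory is $O(\eps^{1+\alpha})$. By \eqref{Z}, the exponential part at $u=\pi N-\Theta+u'$ is
\[
(-1)^Ns\,e^{\Lambda+\pi\eps N+\mu u'}.
\]
If $N<\min\cN$, then $\Lambda+\pi\eps N\le-\sqrt\eps/C$, so $|y|<1$ for $|u'|\le\pi/2$. If $N\in\cN$, then $\Lambda+\pi\eps N=O(\sqrt\eps)$. In that case $|y|$ can reach $1$ only for small $u'$ and with the sign $(-1)^Ns$. By the definition of $A^*$, it does so exactly when $F_N(q)\ge0$. This proves the formula for the next state.

Uniqueness needs checking only at the switching times. Just after entry, any solution has $sb\in\{0,1\}$. Since $g>0$ near zero, $sy\ge Y>1$, and so $sb=1$. Just after exit, the same positivity gives $sy\le Y+\kappa G(\cdot-u^-)<1$, and so $b=0$.
\end{proof}

It remains to start the iteration. Write $W(0)=\alpha e^{A+i\vartheta}$, with $A<\log\eps$ and $0\le\vartheta<2\pi$. Before the first pulse,
\[
y(t)=e^{A+\eps t}\cos(t+\vartheta)+e^Ak_\vartheta(t),\qquad|k_\vartheta(t)|\le C(1+\re t)^{-\alpha},
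\]
by \eqref{ML1}. There is no crossing while $e^{A+\eps t}\le1/2$. After that, $t\ge P$ and the memory is $O(\eps^{1+\alpha})$. Put $t_N=\pi N-\vartheta$. As in the last proof, the first pulse occurs at the first $N$ for which
\[
\xi=\frac{A+\eps t_N-A^*\big((-1)^Ne^Ak_\vartheta(t_N+\cdot)\big)}{\pi\eps}
\]
is nonnegative, and then $\xi<2$. Only indices with $\eps t_N\ge\log(1/\eps)-1$ occur.

On the complex disc $|A+\eps t_N|<1$, this expression equals $(A+\eps t_N)/(\pi\eps)+O(\eps^\alpha)$. So it has a holomorphic inverse $A_N(\xi)$ on $|\xi|<4$, with $A_N'=\pi\eps(1+o(1))$. The pair
\[
h=\big((-1)^N,\;e^{A_N(\xi)}k_\vartheta(t_N+t)\big)
\]
satisfies $|R|\le C\eps w^{-\alpha}$ and $|\partial_\xi R|\le C\eps^2w^{-\alpha}$, with $C$ independent of $K$. Thus $h\in\cH_0$ if $K$ is large, and the solution is in the state $(h,\xi)$ at $t_N$.

For each $\vartheta$, only countably many $A$ ever lead to depth zero. Lemma~\ref{orbit} therefore gives existence and uniqueness for almost every initial condition. The exponential part stays bounded, $|b|\le1$, and the integral in \eqref{ML2} is an integrable kernel. So $W$ is bounded, which proves Theorem~\ref{main}(a).

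We record two consequences for a random initial condition with a density. Given $(\vartheta,N)$, the first history is fixed and the first depth has a density on $[0,2]$. If the initial density is bounded, then every nonnegative function $\Phi$ of the first state satisfies
\begin{equation}\label{dom}
\E\Phi\le C'\sup_{h\in\cH_0}\int_0^2\Phi(h,\xi)\,d\xi,
\end{equation}
where $C'$ depends on $\eps$ and the density. Indeed, area is a constant multiple of $e^{2A}dA\,d\vartheta$, and $\sum_Ne^{-2\eps t_N}$ converges.

\subsection{Loss of memory}

For two histories $h,\tilde h$ and an integer $l\ge0$, put
\[
d_l(h,\tilde h)=\sup\{|R-\tilde R|:\re t>(l-\tfrac12)P,\ |\xi|<4\},\qquad
\omega_a(l)=(1+l)^{-1-\alpha}+2^{-a}(1+l)^{-\alpha}.
\]
On the set in this supremum, $\Omega_a\le C\eps^{1+\alpha}\omega_a(l)$.

\begin{lemma}\label{compare}
Let $h,\tilde h\in\cH_a$ have the same sign, and write $d_l=d_l(h,\tilde h)$. Then
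\begin{gather}
|F_N-\tilde F_N|+|\ell_N-\tilde\ell_N|\le Cd_0/\eps,\qquad|q_N-\tilde q_N|+|q_N'-\tilde q_N'|\le C\delta d_0/\eps\quad\text{on }|\xi|\le3,\label{near}\\
d_l(hN,\tilde hN)\le d_{l+1}+C\delta\eps^\alpha\omega_a(l)\,d_0.\label{rec}
\end{gather}
\end{lemma}

\begin{proof}
At fixed $q$, the functions $u^\pm,\Lambda,\Theta$ differ by $O(d_0)$. By \eqref{dt} and the bounds on $k$ and $k'$,
\[
|R_N-\tilde R_N|\le d_{l+1}+Cd_0w^{-1-\alpha}\qquad(\re t>(l-\tfrac12)P).
\]
This gives the bound on $F_N-\tilde F_N$. Inversion gives the bound on $q_N-\tilde q_N$ for $|\xi|<4$. Cauchy's estimate then bounds the derivatives, and the bound on $\ell_N-\tilde\ell_N$ follows from its definition. By \eqref{dq}, replacing $q_N$ by $\tilde q_N$ changes $R_N$ by at most $C\Omega_a\delta d_0/\eps$. This proves \eqref{rec}.
\end{proof}

Let $\rho$ be a function of bounded variation on the line that vanishes outside $[0,2]$. Its total variation is denoted by $\Var\rho$. Put $\check\rho(q)=2q\rho(q^2)$ for $q\ge0$ and $\check\rho(q)=0$ for $q<0$, so that $\Var\check\rho\le C\Var\rho$. The part of $\rho$ carried by $\cT$ from $h$ to $hN$ has density and mass
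\[
\cL_N\rho(\xi)=1_{[0,\ell_N)}(\xi)\,\check\rho(q_N(\xi))\,|q_N'(\xi)|,\qquad m_N=\int_{J_N}\check\rho.
\]

\begin{lemma}\label{dens}
For $h\in\cH_0$, and $\tilde h\in\cH_0$ of the same sign,
\begin{align}
\sum_N\Var\cL_N\rho&\le C\delta\Var\rho+C\|\rho\|_1,\label{LY}\\
\sum_N\|\cL_N\rho-m_N1_{[0,1]}\|_1+\Big|\sum_N(-1)^Nm_N\Big|&\le C\delta\Var\rho,\label{flat}\\
\sum_N\|\cL_N\rho-\tilde\cL_N\rho\|_1&\le C\eps^{-1}d_0(h,\tilde h)\Var\rho.\label{pert}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{qN}, the variation of $\cL_N\rho$ inside $(0,\ell_N)$ is at most $C\delta(\Var_{J_N}\check\rho+\int_{J_N}|\check\rho|)$. Each end jump is at most this variation plus $C\int_{J_N}|\check\rho|$. Summing gives \eqref{LY}. The same interior bound and $\ell_N=1+O(\delta)$ control the first sum in \eqref{flat}. For the second sum, use
\[
m_N=\delta\check\rho(q_N(0))+O\big(\delta\Var_{\overline{J}_N}\check\rho+\delta^2\sup|\check\rho|\big)
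\]
and pair consecutive terms.

For a monotone $C^1$ map $q$, any map $\tilde q$, and $\psi$ of bounded variation, Fubini's theorem gives
\begin{equation}\label{BV}
\int|\psi\circ q-\psi\circ\tilde q|\le2\|q-\tilde q\|_\infty\Var\psi\,/\inf|q'|.
\end{equation}
Change the three factors of $\cL_N\rho$ one at a time. By \eqref{near} and \eqref{BV}, each change costs at most $C\delta\eps^{-1}d_0\Var\rho$ in $L^1$. There are $O(1/\delta)$ values of $N$, so \eqref{pert} follows.
\end{proof}

An \emph{observable} is a bounded function $\phi$ on $\cH_0\times[0,2]$ such that $\sup_h\Var\phi(h,\cdot)<\infty$ and, for histories of equal sign,
\[
\|\phi(h,\cdot)-\phi(\tilde h,\cdot)\|_1\le\Lip(\phi)\,d_0(h,\tilde h).
\]
Put $\|\phi\|=\sup|\phi|+\Lip(\phi)$. Sums and products of observables are observables. So is $\phi\circ\cT$: apply Lemma~\ref{compare} and \eqref{BV} on each of the finitely many branches. The return time $\Delta$ is an observable. So is the signed pulse length $f=s\tau$, and $\|f\|\le C$.

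Fix $\theta$ with $1/(2\alpha)<\theta<1$. Then $\theta>1/2$, $\alpha\theta>1/2$ and $(1+\alpha)\theta>1$. For a bounded function $\psi$ on $[0,2]$, put
\[
[\psi]=\sup_J|J|^{-\theta}\Big|\int_J\psi\Big|,
\]
where $J$ runs over subintervals. Decompose $\rho$ into level sets. Their number of components, integrated over the level, is at most $\Var\rho$. H\"older's inequality then gives
\begin{equation}\label{dual}
\Big|\int\rho\psi\Big|\le C[\psi]\,\|\rho\|_1^\theta(\Var\rho)^{1-\theta}.
\end{equation}

\begin{proposition}\label{loss}
For every observable $\phi$ there is a number $\langle\phi\rangle$ such that
\[
\big[\phi\circ\cT^n(h,\cdot)-\langle\phi\rangle\big]\le C\delta^{1-\theta}\|\phi\|\,n^{-\alpha\theta}\qquad(h\in\cH_0,\ n\ge1).
\]
\end{proposition}

\begin{proof}
Write $\phi_n=\phi\circ\cT^n$ and $\bar\phi_n(h)=\int_0^1\phi_n(h,\xi)\,d\xi$. Let $\cP_0=\cH_0\times\cH_0$. For $a\ge1$, let $\cP_a$ be the set of pairs of children of a common element of $\cH_a$. Call two histories \emph{$a$-related} if they have the same sign and have the form $h_1N$, $h_2N'$ with $(h_1,h_2)\in\cP_a$. Define
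\[
\cE_n(a)=\sup_{(h_1,h_2)\in\cP_a}\big[\phi_n(h_1,\cdot)-\bar\phi_n(h_2)\big],\qquad
\cE_n'(a)=\sup_{h,\tilde h\ a\text{-related}}|\bar\phi_n(h)-\bar\phi_n(\tilde h)|.
\]
We will use, for $\theta'\in\{\theta,1\}$, the inequality
\begin{equation}\label{conv}
\sum_{j<n}\omega_a(j)^{\theta'}\omega_{a+j}(n-1-j)^{\theta'}\le C\omega_a(n)^{\theta'}.
\end{equation}
To see it, split the sum at $n/2$. For $j>n/2$, the first factor is at most $C\omega_a(n)^{\theta'}$ and the second has a bounded sum. For $j\le n/2$, the second factor is at most $Cn^{-(1+\alpha)\theta'}+C(2^{-a-j}n^{-\alpha})^{\theta'}$. The first is bounded and has sum at most $C+C2^{-a\theta'}n^{1-\alpha\theta'}$. Since $(1+\alpha)\theta'>1$, \eqref{conv} follows.

\emph{Step 1: two histories followed by the same word.} Let $h,\tilde h$ be $a$-related. Then
\[
d_l(h,\tilde h)\le C\eps^{1+\alpha}\omega_a(l).
\]
For $a=0$ this follows from \eqref{class}. For $a\ge1$, let $R$ be the memory of the common grandparent. By \eqref{class} and \eqref{dt}, both memories differ from $R(t+2P,0)$ by $O(\Omega_a)$, which gives the claim.

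Append the same word $\bn=N_1N_2\cdots$ to both histories, and let $D_j$ be their distance $d_0$ after $j$ letters. Iterating \eqref{rec} gives
\[
D_n\le d_n(h,\tilde h)+C\delta\eps^\alpha\sum_{j<n}\omega_{a+j}(n-1-j)D_j.
\]
By induction and \eqref{conv},
\begin{equation}\label{Dn}
D_n\le C\eps^{1+\alpha}\omega_a(n).
\end{equation}

\emph{Step 2: telescoping.} Let $\rho_\bn$ be the density carried from $(h,1_{[0,1]})$ to $h\bn$. By \eqref{LY}, $\sum_{|\bn|=j}\Var\rho_\bn\le C$ for all $j$. Put
\[
\Sigma_j=\sum_{|\bn|=j}\int\rho_\bn\,\phi_{n-j}(\tilde h\bn,\cdot).
\]
Then $\Sigma_0=\bar\phi_n(\tilde h)$. By \eqref{Dn}, $|\Sigma_n-\bar\phi_n(h)|\le C\|\phi\|\eps^{1+\alpha}\omega_a(n)$. Moreover,
\[
\Sigma_{j+1}-\Sigma_j=\sum_{|\bn|=j}\sum_N\int\big(\cL_N\rho_\bn-\tilde\cL_N\rho_\bn\big)\,\phi_{n-1-j}(\tilde h\bn N,\cdot),
\]
where the two operators belong to $h\bn$ and $\tilde h\bn$.

For each $\bn$, the total mass of the differences is zero. So we may subtract the constant $\bar\phi_{n-1-j}(\tilde h\bn N_0)$, for a fixed $N_0$, from the last factor. Their $L^1$ norms sum to at most $C\eps^\alpha\omega_a(j)\Var\rho_\bn$, by \eqref{pert} and \eqref{Dn}. Their variations sum to at most $C\Var\rho_\bn$, by \eqref{LY}. Now \eqref{dual} and H\"older's inequality give
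\begin{equation}\label{E1}
\cE_n'(a)\le C\eps^{\alpha\theta}\sum_{j<n}\omega_a(j)^\theta\cE_{n-1-j}(a+j)+C\|\phi\|\eps^{1+\alpha}\omega_a(n).
\end{equation}

\emph{Step 3: one expanding step.} Let $(h_1,h_2)\in\cP_a$. Fix children $h^+,h^-$ of $h_1$ with signs $+1,-1$. Let $h$ be either $h_1$ or $h_2$, and apply Lemma~\ref{dens} at $h$ to $\rho=1_J$. The functions $\rho_N'=\cL_N1_J-m_N1_{[0,1]}$ have mean zero and satisfy
\[
\sum_N\|\rho_N'\|_1\le C\min(\delta,|J|),\qquad\sum_N\Var\rho_N'\le C\max(\delta,|J|).
\]
Since $\theta>1/2$, we have $\min(\delta,|J|)^\theta\max(\delta,|J|)^{1-\theta}\le\delta^{1-\theta}|J|^\theta$. So \eqref{dual} gives
\[
\int_J\phi_{n+1}(h,\cdot)=\sum_Nm_N\bar\phi_n(hN)+O\big(\delta^{1-\theta}|J|^\theta\cE_n(a)\big).
\]
Each $hN$ is $a$-related to $h^+$ or to $h^-$. Replacing $\bar\phi_n(hN)$ by the corresponding value costs at most $|J|\cE_n'(a)$ in total. By \eqref{flat}, each sign receives the mass $|J|/2+O(\min(\delta,|J|))$. Also $|\bar\phi_n(h^+)-\bar\phi_n(h^-)|\le\cE_n(a)$. Thus, for both choices of $h$,
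\[
\big[\phi_{n+1}(h,\cdot)-\tfrac12\bar\phi_n(h^+)-\tfrac12\bar\phi_n(h^-)\big]\le C\delta^{1-\theta}\cE_n(a)+C\cE_n'(a).
\]
Consequently,
\begin{equation}\label{E2}
\cE_{n+1}(a)\le C\delta^{1-\theta}\cE_n(a)+C\cE_n'(a).
\end{equation}

\emph{Step 4: induction.} We claim that $\cE_n(a)\le4\|\phi\|\omega_a(n)^\theta$ for all $n$ and $a$. This is clear for $n=0$. Suppose it holds up to $n$. Use \eqref{E1}, \eqref{E2} and \eqref{conv}, together with $\eps^{\alpha\theta}\le C\delta$ and $\omega_a(n)\le4\omega_a(n+1)$. We obtain
\[
\cE_{n+1}(a)\le C\delta^{1-\theta}\|\phi\|\omega_a(n+1)^\theta.
\]
This closes the induction for small $\eps$, independently of $\phi$. In particular, $\cE_n(0)\le C\delta^{1-\theta}\|\phi\|n^{-\alpha\theta}$ for $n\ge1$.

Finally, $\bar\phi_{n+j}(h)=\sum_{|\bn|=j}\int\rho_\bn\phi_n(h\bn,\cdot)$. By \eqref{dual}, this differs from $\bar\phi_n(\tilde h)$ by at most $C\cE_n(0)$, for any $h,\tilde h$ and $j$. So $\bar\phi_n(h)$ converges to a limit $\langle\phi\rangle$ independent of $h$, at the stated rate.
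\end{proof}

The symmetry $(s,R)\mapsto(-s,-R)$ commutes with $\cT$ and changes the sign of $f$. Hence $\langle f\rangle=0$.

\subsection{Statistical properties of the pulses}

A \emph{family} is a finite list of histories, each with a nonnegative density of bounded variation, of total mass one. It defines a random orbit $(h_n,\xi_n)$ of $\cT$. Let $\cF_n$ be generated by the index in the list and the first $n$ letters. Let $\cV_n$ be the variation of the conditional density of $\xi_n$ given $\cF_n$. By \eqref{LY},
\[
\E\cV_{n+1}\le\tfrac12\E\cV_n+C_1
\]
for some $C_1\ge1$. Call a family \emph{regular} if $\E\cV_0\le4C_1$. Images of regular families are regular, and any family becomes regular after $\lceil\log_2(2+\E\cV_0)\rceil$ steps.

Put $S_n=\sum_{j=1}^nf(h_j,\xi_j)$. On an atom of $\cF_n$, the variable $\sqrt{\xi_j}$ ranges over an interval of length at most $2(C\delta)^{n-j}$, by \eqref{qN}. Also $|\partial_q\tau|\le C\delta$. Therefore
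\begin{equation}\label{osc}
|S_n-\E[S_n\mid\cF_n]|\le C\delta.
\end{equation}

\begin{proposition}\label{sums}
Uniformly over regular families, $\|S_n\|_m\le C_m\sqrt n$ for every $m<\infty$, and $\E S_n^2/n\to\varsigma^2$. The constant satisfies $\varsigma^2\to\tau_*^2$ as $\eps\to0$. For every family, the polygonal paths $S^{(n)}(t)=n^{-1/2}S_{nt}$ converge in law to $\varsigma B$, and $n^{-1}\sum_{j<n}\Delta(h_j,\xi_j)\to\langle\Delta\rangle$ in probability.
\end{proposition}

\begin{proof}
\emph{Second moments.} Let $M_m(L)$ be the supremum of $\|S_L\|_m$ over regular families. Put $S'=S_{L+L'}-S_L$. Proposition~\ref{loss} and \eqref{dual} give
\begin{equation}\label{drift}
|\E[S'\mid\cF_L]|\le C\delta^{1-\theta}\cV_L^{1-\theta}(L')^{1-\alpha\theta}.
\end{equation}
For a regular family $\|\cV_L^{1-\theta}\|_2\le C$, since $\theta>1/2$. With \eqref{osc}, we get
\begin{equation}\label{cross}
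|\E S_LS'|\le C\delta^{1-\theta}\big((L')^{1-\alpha\theta}\|S_L\|_2+\|S'\|_2\big).
\end{equation}
Hence $M_2(2L)^2\le2M_2(L)^2+CL^{1-\alpha\theta}M_2(L)$. The sequence $2^{-j/2}M_2(2^j)$ therefore increases by at most $C2^{-j(\alpha\theta-1/2)}$ at step $j$, and so it is bounded. Binary expansion of $L$ and the triangle inequality give $M_2(L)\le C\sqrt L$.

The same argument applies to $\Delta-\langle\Delta\rangle$, with constants depending on $\eps$. In that case \eqref{osc} holds with a constant on the right. This proves the law of large numbers for the return times.

\emph{The limiting variance.} The right side of \eqref{cross} is now at most $C\delta^{1-\theta}(L+L')^{3/2-\alpha\theta}$. Divide $n$ blocks of length $L$ into two nearly equal groups, and repeat until single blocks remain. There are $O(n2^{-j})$ groups containing between $2^j$ and $2^{j+1}$ blocks. Summing the cross terms gives
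\[
\Big|\E S_{nL}^2-\sum_{j<n}\E(S_{(j+1)L}-S_{jL})^2\Big|\le C\delta^{1-\theta}nL^{3/2-\alpha\theta}.
\]
For fixed $L$, the function $S_L^2$ is an observable. By Proposition~\ref{loss}, the terms in the sum tend to $\langle S_L^2\rangle$, uniformly over regular families. Thus
\[
\limsup_{n\to\infty}\ \sup\big|\E S_n^2/n-\langle S_L^2\rangle/L\big|\le C\delta^{1-\theta}L^{1/2-\alpha\theta},
\]
where the supremum is over regular families. Letting $L\to\infty$ proves uniform convergence to a constant $\varsigma^2$. Taking $L=1$ gives $\varsigma^2=\langle\tau^2\rangle+O(\delta^{1-\theta})$, which tends to $\tau_*^2$.

\emph{Higher moments.} Let $L'=L$. Given $\cF_L$, the family becomes regular after $O(\log(2+\cV_L))$ steps. Since $f$ is bounded, for every $m\ge1$ we have
\[
\E[|S'|^m\mid\cF_L]^{1/m}\le M_m(L)+C\log(2+\cV_L).
\]
All moments of this logarithm are bounded. For $m>2$, use
\[
|S_L+S'|^m\le|S_L|^m+|S'|^m+C_m\big(|S_L|^{m-1}|S'|+|S_L||S'|^{m-1}\big).
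\]
In the mixed terms, apply \eqref{osc}, condition on $\cF_L$, and use H\"older's inequality and $M_2(L)\le C\sqrt L$. This gives
\[
M_m(2L)^m\le2M_m(L)^m+C_m\sqrt L\,(M_m(L)+1)^{m-1}.
\]
Because $2<2^{m/2}$, the sequence $2^{-j/2}M_m(2^j)$ is bounded. Binary expansion gives the bound for all $L$.

\emph{Convergence.} We may assume that the family is regular. The moment bounds apply to all increments. By Kolmogorov's criterion \cite{RY},
\begin{equation}\label{kol}
\sup_n\E\|S^{(n)}\|_{C^\eta}^m<\infty\qquad(\eta<1/2,\ m<\infty),
\end{equation}
uniformly over regular families. In particular, the paths are tight.

Let $\tilde B$ be a limit point, and let $t_1<t_2$. Let $\Phi$ be a Lipschitz function, with values in $[1,2]$, of finitely many values of the path up to time $t_1$. By \eqref{osc}, $\Phi(S^{(n)})$ is within $o(1)$ of an $\cF_{\lfloor nt_1\rfloor}$-measurable variable with values in $[1,2]$. Weight the family at time $\lfloor nt_1\rfloor$ by this variable and normalize. The result has mean variation at most $8C_1$, so it becomes regular in a bounded number of steps. By \eqref{drift}, the uniform variance limit and \eqref{kol},
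\[
\E\big[\Phi(\tilde B)(\tilde B_{t_2}-\tilde B_{t_1})\big]=0,\qquad
\E\big[\Phi(\tilde B)(\tilde B_{t_2}-\tilde B_{t_1})^2\big]=\varsigma^2(t_2-t_1)\,\E\Phi(\tilde B).
\]
Thus $\tilde B_t$ and $\tilde B_t^2-\varsigma^2t$ are continuous martingales. By L\'evy's characterization \cite{RY}, $\tilde B$ has the law of $\varsigma B$.
\end{proof}

\subsection{Brownian behavior of the position}

\begin{proof}[Proof of Theorem~\ref{main}(b)--(d)]
Let $V(t)=\int_0^tv$, and let $n(t)$ be the number of pulses completed by time $t$. By Lemma~\ref{orbit}, $\int_0^tb=S_{n(t)}+O(1)$. Apply $I^{1-\alpha}$ to the integral form of \eqref{W}, divide by $\lambda(\lambda-c)$, and take real parts. The result is the identity
\begin{equation}\label{V}
V(t)=\frac\kappa{|\lambda|^2}\int_0^tb+\re\frac{I^{1-\alpha}(W-W(0))(t)}{\lambda(\lambda-c)}.
\end{equation}
Since $W$ is bounded, the last term has increments $O(|t-t'|^{1-\alpha})$ by \eqref{holder}. Recall that $1-\alpha<1/2$.

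First condition on the variables $(\vartheta,N)$ that determine the first history, and suppose that the first depth has a density of bounded variation. By Proposition~\ref{sums} and monotonicity, $n(Tt)/T\to t/\langle\Delta\rangle$ in probability, uniformly on $[0,1]$. Hence
\[
V_T(t):=T^{-1/2}V(Tt)\Longrightarrow\sigma B,\qquad\sigma^2=\frac{\kappa^2\varsigma^2}{|\lambda|^4\langle\Delta\rangle}.
\]
As $\eps\to0$, we have $|\lambda|\to1$, $\varsigma^2\to\tau_*^2$ and $\eps\langle\Delta\rangle\to\log(1/|Z_*|)$. This proves (d), and it shows that $\sigma>0$ for small $\eps$.

The function $V$ is Lipschitz, $n(T)\le T$, and $|n(t)-n(t')|\le1+|t-t'|$. Treating $|t-t'|\le1$ and $|t-t'|>1$ separately in \eqref{V}, we obtain
\begin{equation}\label{VT}
\|V_T\|_{C^\eta}\le C\big(1+\|S^{(\lceil T\rceil)}\|_{C^\eta}\big)\qquad(\eta<1/2,\ T\ge1).
\end{equation}
By \eqref{kol} and the compact embeddings between H\"older spaces, $V_T$ converges in law in every $C^\eta$ with $\eta<1/2$. Integration by parts in $x=I^\nu v$ gives
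\[
T^{1/2-\nu}x(Tt)=\frac1{\Gamma(\nu)}\Big[t^{\nu-1}V_T(t)+(1-\nu)\int_0^t(t-t')^{\nu-2}\big(V_T(t)-V_T(t')\big)dt'\Big].
\]
Choose $\eta$ with $\max(0,1-\nu)<\eta<1/2$. The right side is a bounded linear map from the functions in $C^\eta$ vanishing at zero into $C[0,1]$. It takes $B$ to $B_\nu$. This proves (b) in the present case.

Densities of bounded variation are dense in $L^1$, so (b) holds for every conditional density of the first depth. Integrating over $(\vartheta,N)$ proves it in general. For a bounded initial density, \eqref{dom}, \eqref{kol} and \eqref{VT} bound all moments uniformly in $T$. They therefore converge. Since $\E B_\nu(1)^2=1/((2\nu-1)\Gamma(\nu)^2)$, (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dfa}]
Subtracting the sample mean adds a linear function to the partial sums, and the detrending removes it. By (b), $n^{-\nu-1/2}\sum_{j\le nt}x(j)$ converges in law, uniformly on $[0,M]$, to $\sigma\int_0^tB_\nu$. So the normalized fluctuation converges to the root mean square distance of this function from the functions that are affine on each unit box. The distance is almost surely positive, because $B_\nu(1)\ne B_\nu(0)$ almost surely.
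\end{proof}

\begin{proof}[Proof of Corollary~\ref{comm}]
Use \eqref{voc}--\eqref{ML2} with $\mu=i$. They give $U(t)=e^{it}+O((1+t)^{-\alpha})$ and
\[
X(t)=\int_0^te^{i(t-t')}U(t')v(t')\,dt'+O(1)=e^{it}V(t)+O((1+t)^{1-\alpha}).
\]
Since $|V(t)|\le Ct$, it follows that $\re(\overline UX)=V(t)+O((1+t)^{1-\alpha})$. The position is the convolution of this function with the probability density $e_{-1}$. As $V$ is Lipschitz and $V(0)=0$,
\[
|x(t)-V(t)|\le C(1+t)^{1-\alpha}+C\int_0^\infty e_{-1}(t')\min(t',t)\,dt'\le C(1+t)^{1-\alpha}.
\]
This deterministic bound is $o(\sqrt t)$. The result follows from the case $\nu=1$ of Theorem~\ref{main}, in which the position is $V$.
\end{proof}

\section{Concluding remarks}

An autonomous, piecewise affine Caputo system has been proved to generate Brownian motion, for every order $\alpha\in(1/2,1)$ and every friction coefficient. The limit is the same for all initial densities near rest. The Gaussian displacement, the growth of its mean square and the DFA exponent all follow from one limit theorem.

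In this model the two orders have different roles. The order $\alpha$ affects the diffusion coefficient, while the order $\nu$ alone fixes the scaling exponent. With $\nu=\alpha=0.95$, for example, the mean square displacement grows like $T^{0.9}$ and the DFA exponent is $1.45$. A fitted exponent close to $1.5$ is therefore compatible with subdiffusion.

The theorem concerns system \eqref{model}. It does not decide the long-time behavior for the position-dependent switching and the parameter values of Ref.~\cite{GC}. The thresholds $c_0,\kappa_0,\eps_0$ have not been evaluated numerically. The variables $v$ and $z$ are bounded, so no Gaussian law is claimed for them. Orders $\alpha\le1/2$ are not covered: for them the bound $t^{1-\alpha}$ on the memory term in \eqref{V} is no longer small compared with $\sqrt t$.

\begin{thebibliography}{99}
\bibitem{Beck} C. Beck and G. Roepstorff, From dynamical systems to the Langevin equation, Physica A 145 (1987) 1--14.
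\bibitem{Trefan} G. Tref\'an, P. Grigolini and B. J. West, Deterministic Brownian motion, Phys. Rev. A 45 (1992) 1249.
\bibitem{Huerta} G. Huerta-Cuellar, E. Jim\'enez-L\'opez, E. Campos-Cant\'on and A. N. Pisarchik, An approach to generate deterministic Brownian motion, Commun. Nonlinear Sci. Numer. Simul. 19 (2014) 2740--2746.
\bibitem{GC} H. E. Gilardi-Vel\'azquez and E. Campos-Cant\'on, Nonclassical point of view of the Brownian motion generation via fractional deterministic model, Int. J. Mod. Phys. C 29 (2018) 1850020; arXiv:1802.04382.
\bibitem{Peng} C.-K. Peng {\it et al.}, Mosaic organization of DNA nucleotides, Phys. Rev. E 49 (1994) 1685.
\bibitem{Ech} J. L. Echenaus\'ia-Monroy, E. Campos, R. Jaimes-Re\'ategui, J. H. Garc\'ia-L\'opez and G. Huerta-Cuellar, Deterministic Brownian-like motion: electronic approach, Electronics 11 (2022) 2949.
\bibitem{BS} L. A. Bunimovich and Ya. G. Sinai, Statistical properties of Lorentz gas with periodic configuration of scatterers, Comm. Math. Phys. 78 (1981) 479--497.
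\bibitem{MT} M. C. Mackey and M. Tyran-Kami\'nska, Deterministic Brownian motion: the effects of perturbing a dynamical system by a chaotic semi-dynamical system, Phys. Rep. 422 (2006) 167--222.
\bibitem{MS} I. Melbourne and A. M. Stuart, A note on diffusion limits of chaotic skew-product flows, Nonlinearity 24 (2011) 1361--1367.
\bibitem{LM} J. Lei and M. C. Mackey, Deterministic Brownian motion generated from differential delay equations, Phys. Rev. E 84 (2011) 041105.
\bibitem{CT} N. D. Cong and H. T. Tuan, Generation of nonlocal fractional dynamical systems by fractional differential equations, J. Integral Equations Appl. 29 (2017) 585--608.
\bibitem{Nord} A. B. Nordmark, Non-periodic motion caused by grazing incidence in an impact oscillator, J. Sound Vib. 145 (1991) 279--297.
\bibitem{LY} A. Lasota and J. A. Yorke, On the existence of invariant measures for piecewise monotonic transformations, Trans. Amer. Math. Soc. 186 (1973) 481--488.
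\bibitem{CD} N. Chernov and D. Dolgopyat, Brownian Brownian motion I, Mem. Amer. Math. Soc. 198 (2009), no. 927.
\bibitem{KL} G. Keller and C. Liverani, Uniqueness of the SRB measure for piecewise expanding weakly coupled map lattices in any dimension, Comm. Math. Phys. 262 (2006) 33--50.
\bibitem{FM} R. Fern\'andez and G. Maillard, Chains with complete connections: general theory, uniqueness, loss of memory and mixing properties, J. Stat. Phys. 118 (2005) 555--588.
\bibitem{MW} M. Maxwell and M. Woodroofe, Central limit theorems for additive functionals of Markov chains, Ann. Probab. 28 (2000) 713--724.
\bibitem{PU} M. Peligrad and S. Utev, A new maximal inequality and invariance principle for stationary sequences, Ann. Probab. 33 (2005) 798--815.
\bibitem{Dav} Yu. A. Davydov, The invariance principle for stationary processes, Theory Probab. Appl. 15 (1970) 487--498.
\bibitem{Diethelm} K. Diethelm, The Analysis of Fractional Differential Equations, Springer, 2010.
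\bibitem{GM} R. Gorenflo and F. Mainardi, Fractional calculus: integral and differential equations of fractional order, in Fractals and Fractional Calculus in Continuum Mechanics, Springer, 1997, 223--276.
\bibitem{RY} D. Revuz and M. Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer, 1999.
\end{thebibliography}

\end{document}
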